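\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Thermalization of Radiation in the Kompaneets Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blackbody radiation forms in a hot plasma through Compton scattering, described by the Kompaneets equation, together with weak emission and absorption of soft photons. We study this system with the electron temperature determined by conservation of energy. We prove that it is globally well posed, and that switching off emission and absorption selects the solutions that may lose photons through an outflux at zero energy. Our main result is that, for large initial data and uniformly in the heat capacity of the plasma, the photon number asymptotically obeys a closed scalar law. This law is governed by the increasing function $F(z)$ defined by $e^{2F}-1-2F=2z^2$. Its three limiting cases are the Zel'dovich--Levich condensation flux, the Sunyaev--Zel'dovich law for the decay of $\mu$-distortions, and Kompaneets' logarithmic rate of photon production. We deduce the sharp thermalization time and the sharp rate of convergence to the Planck spectrum.
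\end{abstract}
\maketitle

\section{Introduction.}

Radiation in a hot plasma relaxes to the Planck spectrum through two mechanisms. Compton scattering redistributes photons in energy but cannot change their number. Bremsstrahlung and double Compton scattering create and destroy photons, but are efficient only at very low energy. Kompaneets~\cite{K57} introduced his equation to find out how fast scattering and emission together establish equilibrium. The same question decides which disturbances of the early universe survive as distortions of the cosmic microwave background~\cite{SZ70,DD82,HS93,KS12}.

Let $n_t(x)$ be the number density of photons of energy $x>0$ at time $t$, and let $\theta_t$ be the electron temperature. (A subscript $t$ never denotes a derivative.) In non-dimensional form,
\begin{equation}\label{e:K}
\begin{gathered}
\partial_t n=\partial_xJ+A\,(P_\theta-n),\qquad
J=\theta(x^2\partial_xn-2xn)+x^2n+n^2,\\
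P_\theta(x)=\frac{x^2}{e^{x/\theta}-1},\qquad A=\frac{\eps\Lambda(x,\theta)}{x^2}.
\end{gathered}
\end{equation}
The small parameter $\eps$ compares emission with scattering. As $x\to0$ the function $\Lambda$ behaves like $|\ln x|^\beta$, with $\beta=1$ for Bremsstrahlung and $\beta=0$ for double Compton scattering. The photon number and energy are
\[
N=\int_0^\infty n\,dx,\qquad E=\int_0^\infty xn\,dx .
\]
For the Planck spectrum $P=P_1$ they equal $N_*\approx2.404$ and $E_*=\pi^4/15$. If the plasma has heat capacity $c$, then $c\theta+E$ is conserved. We choose units in which the blackbody state with this total energy has temperature $1$, so that
\begin{equation}\label{e:T}
c(\theta-1)+E=E_* .
\end{equation}
The isothermal model is the case $c=\infty$, in which $\theta\equiv1$. In cosmology $c$ is far smaller than $\eps$, so estimates that are uniform in $c$ matter.

One expects scattering to drive $n$ quickly towards a Bose--Einstein spectrum, whose chemical potential then changes slowly. We measure it by the photon deficit
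\begin{equation}\label{e:mu}
\mu=\frac{N_*-N}{\chi},\qquad \chi=\frac{\pi^2}3-\frac{9N_*^2}{4E_*+c}.
\end{equation}
Absorption and scattering balance at the critical energy
\[
\delta=\bigl(\eps\,|\ln\sqrt\eps\,|^\beta\bigr)^{1/2}.
\]
The physical literature contains three formal predictions for the slow evolution.
\begin{enumerate}
\item If $\mu\ll-\delta$, the excess photons stream to zero energy with flux $n^2$ and are absorbed there. This is the Bose condensation of Zel'dovich and Levich~\cite{ZL69,KSC12}, and it suggests $\dot N\approx-\mu^2$.
\item If $|\mu|\ll\delta$, then $\dot N\approx\delta\mu$. This is the law of Sunyaev and Zel'dovich~\cite{SZ70}, which underlies the standard cosmological constraints from $\mu$-distortions.
\item If $\mu$ is positive and of order one, photons are produced at a rate of order $\eps|\ln\eps|^{1+\beta}$. This goes back to Kompaneets~\cite{K57}; see also~\cite{IS75}.
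\end{enumerate}

In this paper we prove all three, as limits of one explicit law. To see where it comes from, look for a steady state at low energy of the form $n=x-\delta W(z)$, with $z=\delta/x$ and $\theta=1$. To leading order the flux is $J=-\delta^2F$, where
\[
F=-W'-W^2,\qquad F'=-W .
\]
This system has the first integral $(1+2F+2W^2)e^{-2F}$. Absorption forces $W$ and $F$ to vanish as $x\to0$. Hence $F=F(W)$, where $F\colon\R\to\R$ is the smooth increasing function defined by
\begin{equation}\label{e:F}
e^{2F(z)}-1-2F(z)=2z^2 .
\end{equation}
Matching with $n\approx x-\mu$ outside the layer gives, for small $\mu$,
\begin{equation}\label{e:formal}
\dot N\approx\delta^2F(\mu/\delta).
\end{equation}
The three regimes correspond to
\begin{equation}\label{e:Fas}
F(z)=\begin{cases}-z^2-\frac12+o(1),&z\to-\infty,\\ z+O(z^2),&z\to0,\\ \ln(\sqrt2\,z)+o(1),&z\to+\infty.\end{cases}
\end{equation}

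Informally, our results are the following.
\begin{enumerate}
\item The system \eqref{e:K}--\eqref{e:T} is globally well posed, and its solutions converge as $\eps\to0$. In the isothermal case the limit is the solution whose photon loss was studied in~\cite{BILLP}. Photon loss is thus what remains of absorption when its strength tends to zero.
\item After a time that does not depend on $\eps$ or $c$, every solution obeys \eqref{e:formal} with small relative error, up to an exponentially decaying remainder and an explicit correction for large deficits.
\item A photon deficit is filled at an explicit time of order $\eps^{-1}|\ln\eps|^{-1-\beta}$. The final approach to the Planck spectrum is exponential, with rate $(1+o(1))\delta/\chi$.
\end{enumerate}
As $c\to0$ we have $1/\chi\to0.7768\ldots$, the constant used in cosmology \cite[Eq.~(3.5)]{KS12}.

The rigorous work that we know of concerns $\eps=0$ and $c=\infty$. Caflisch and Levermore~\cite{CL86} studied the entropy and the equilibria. Escobedo, Herrero and Vel\'azquez~\cite{EHV98} proved well-posedness without a boundary condition at $x=0$, and constructed solutions that develop an outflux. After work on simplified models~\cite{LLP16,BIP16}, Ballew, Iyer, Levermore, Liu and Pego~\cite{BILLP} proved the loss formula $\dot N=-n(0)^2$ and convergence to a Bose--Einstein equilibrium. They mention Bremsstrahlung and double Compton scattering as effects omitted from their model. For the underlying Boltzmann equation see~\cite{EM01,CE19}.

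For $\eps>0$, the physical derivations assume that the spectrum is quasi-stationary. The linear regime was refined in~\cite{KS12}. Large distortions have been treated numerically and by analytic approximations in~\cite{HS93,CRA20}. We are not aware of an earlier proof of any of the three predictions for \eqref{e:K}--\eqref{e:T}, and we have not found the formula \eqref{e:F} in the literature.

When $c<\infty$ the equation is nonlocal, so the comparison principle and $L^1$ contraction of~\cite{BILLP} cannot be applied to two solutions. We do borrow from that paper the treatment of the boundary $x=0$ by cutoffs, the justification of the entropy inequality, and the weight $m$ defined below. We first use the entropy to bound the temperature and to reach the Bose--Einstein equilibria. Near the Planck spectrum we then prove a cone condition, in the spirit of the theory of inertial manifolds. It is exactly strong enough to survive rescaling to the absorption layer, where a Liouville theorem identifies the limit. That theorem rests on a one-sided slope bound for the steady profiles, which follows from \eqref{e:F} at every amplitude.

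We treat a static, homogeneous and isotropic medium. We do not include cosmological expansion, and we obtain no rate for the relative error in \eqref{e:formal}.

\section{Main Results.}\label{s:results}

Fix $\beta\in\{0,1\}$ and put $L(x)=(\ln(e+1/x))^\beta$. We assume that $\Lambda$ is smooth and positive on $(0,\infty)^2$ and that, locally uniformly in $\theta$,
\begin{equation}\label{e:Lambda}
\Lambda+|\partial_\theta\Lambda|\le CL,\qquad \lim_{x\to0}\frac{\Lambda(x,\theta)}{L(x)}=k(\theta)>0 .
\end{equation}
We normalize $\eps$ so that $k(1)=1$. Bremsstrahlung with the Born Gaunt factor has
\[
\Lambda=\frac{2}{x\sqrt\theta}\sinh\Bigl(\frac x{2\theta}\Bigr)K_0\Bigl(\frac x{2\theta}\Bigr),\qquad\beta=1,\qquad k=\theta^{-3/2}.
\]
Double Compton scattering, with the spectral integral in its rate taken at its blackbody value, has $\beta=0$ and $k=\theta^4$ (see~\cite{KS12}). A sum of the two is also allowed.

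Fix $K\ge1$. We call the data $(c,\theta_0,n_0)$ \emph{admissible} if $c\in(0,\infty]$, $n_0$ is continuous, \eqref{e:T} holds, and
\[
0\le n_0(x)\le Kxe^{-x/K},\qquad K^{-1}\le\theta_0\le K .
\]
Since $K$ is arbitrary, this includes Planck spectra of any temperature, as well as $n_0=0$. When $c=\infty$ we read \eqref{e:T} as $\theta=1$, and omit every term that has $c$ as a factor. Unless we say otherwise, constants depend only on $K$ and $\Lambda$.

\subsection{Solutions and the Vanishing Absorption Limit.}

A \emph{solution} consists of a continuous function $\theta>0$ and a function $n$ that is continuous for $t\ge0$, $x>0$, and satisfies \eqref{e:K} classically for $t>0$. We require that on each bounded time interval $0\le n\le Me^{-x/M}$ for some $M$. No condition is imposed at $x=0$.

\begin{theorem}[Well-posedness]\label{t:exist}
For admissible data and $0\le\eps\le1$, the system \eqref{e:K}--\eqref{e:T} has a unique global solution $(n^\eps,\theta^\eps)$. As $\eps\to0$, we have $n^\eps\to n^0$ in $C([0,T];L^1)$ for every $T$. Moreover, there are $\eps_0,C>0$, independent of $c$, such that
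\begin{equation}\label{e:unif}
C^{-1}\le\theta^\eps_t\le C,\qquad n^\eps_t(x)\le Ce^{-x/C}\qquad\text{for all }t\ge0,\ \eps\le\eps_0 .
\end{equation}
\end{theorem}

For $c=\infty$, the function $n^0$ is the solution of~\cite{EHV98,BILLP}. Indeed, that solution decays exponentially by the comparison principle of~\cite{BILLP} and the barrier in Lemma~\ref{l:barrier}, so our uniqueness statement applies to it.

\subsection{The Thermalization Law.}

By an \emph{equilibrium} we mean a pair $(\hat n_{\nu,\theta},\theta)$ that satisfies \eqref{e:T}, where
\[
\hat n_{\nu,\theta}(x)=\frac{x^2}{e^{\nu+x/\theta}-1},\qquad0\le\nu\le\infty .
\]
For each $N\in[0,N_*]$ there is exactly one equilibrium with photon number $N$ (Lemma~\ref{l:equil}). We denote it by $(\cB(N),\Theta(N))$, and set it equal to $(P,1)$ for $N>N_*$. Along the equilibria $dN/d\nu=-\chi$ at $\nu=0$, which explains \eqref{e:mu}. Note that $1.28<\chi\le\pi^2/3$, and that $\mu<2$ always. Define
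\begin{equation}\label{e:G}
G_\eps(\mu)=\delta^2F(\mu/\delta)\Bigl(1-\beta\,\frac{F(\mu/\delta)_+}{|\ln\eps|}\Bigr).
\end{equation}
The last factor accounts for the variation of $\Lambda$ between the energies $\delta$ and $\mu$. It tends to $1$ whenever $\mu/\delta$ stays bounded above. The following is our main result.

\begin{theorem}[Thermalization law]\label{t:law}
There is $\lambda>0$ with the following property. For every $\eta>0$ there are $\eps_1,T>0$ such that for all admissible data and all $0<\eps\le\eps_1$, $t\ge T$ and $0\le h\le1$,
\begin{gather}
\norm{n_t-\cB(N_t)}_{L^1}+|\theta_t-\Theta(N_t)|\le\eta,\label{e:close}\\
\bigl|N_{t+h}-N_t-h\,\theta_tk(\theta_t)\,G_\eps(\mu_t)\bigr|\le\eta\,|G_\eps(\mu_t)|+e^{-\lambda t}.\label{e:law}
\end{gather}
\end{theorem}

No relation between $\eps$, $t$ and $c$ is assumed. Apart from the term $e^{-\lambda t}$, the error in \eqref{e:law} is relative. The law therefore remains informative on every time scale, even after $\mu$ has become much smaller than any power of $\eps$.

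We also find the shape of the spectrum. Let
\[
m(x)=\frac{x^2e^x}{(e^x-1)^2},\qquad b=\frac{3N_*}{4E_*+c}.
\]
For $\alpha\in[-1,1]$ put $\gamma=1-|\alpha|$. Define $U_{-1}=1$, $U_0(\xi)=e^{-1/\xi}$, $U_1(\xi)=\xi/(1+\xi)$, and for all other $\alpha$
\begin{equation}\label{e:U}
U_\alpha(\xi)=\frac\gamma\alpha W\Bigl(\frac\gamma\xi\Bigr),\qquad\text{where}\quad W'=\frac{1-e^{2F(W)}}2,\quad W(0)=\frac\alpha\gamma .
\end{equation}
A \emph{late sequence} is a sequence of admissible data, parameters $0<\eps_j\to0$ and times $t_j\to\infty$. We omit the index $j$ from the corresponding solutions, and write $\mu_j=\mu_{t_j}$ and $\ell_j=|\mu_j|+\delta_j$.

\begin{proposition}[Shape of the distortion]\label{p:shape}
Along any late sequence with $\mu_j\to0$, $|\mu_j|\ge e^{-\lambda t_j}$ and $\mu_j/\ell_j\to\alpha$, we have
\[
\frac{P-n_{t_j}}{\mu_j}-(1-bx)m\to0\quad\text{in }L^1,\qquad
\frac{(P-n_{t_j})(\ell_j\xi)}{\mu_j}\to U_\alpha(\xi),
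\]
the latter locally uniformly for $\xi>0$.
\end{proposition}

The case $\alpha=0$ is the Sunyaev--Zel'dovich profile $\mu e^{-\delta/x}$.

\subsection{Convergence to the Planck Spectrum.}

In the next two theorems the admissible data are fixed. The first describes the solution uniformly for all time.

\begin{theorem}[Thermalization time]\label{t:time}
The photon number of $n^0_t$ is non-increasing, with a limit $N_\infty\le N_*$, and $n^0_t\to\cB(N_\infty)$ in $L^1$ as $t\to\infty$. Put
\[
\omega_\eps=\frac{\eps\,|\ln\sqrt\eps\,|^{1+\beta}}{1+\beta},\qquad
\Upsilon(N)=\int_{N_\infty}^N\frac{dN'}{\Theta(N')\,k(\Theta(N'))},
\]
and define $\bar N$ by $\Upsilon(\bar N(\tau))=\min\{\tau,\Upsilon(N_*)\}$. Then
\[
\lim_{\eps\to0}\ \sup_{t\ge0}\ \bigl\|n^\eps_t-n^0_t+\cB(N_\infty)-\cB(\bar N(\omega_\eps t))\bigr\|_{L^1}=0 .
\]
\end{theorem}

In particular, a photon excess forces photon loss in finite time when $\eps=0$, for every heat capacity. If $N_\infty=N_*$, thermalization takes a time of order one. If $N_\infty<N_*$, as happens whenever the initial photon number is less than $N_*$, it takes the time $(1+o(1))\Upsilon(N_*)/\omega_\eps$.

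\begin{theorem}[Sharp rate]\label{t:rate}
Let $\eta>0$. For each sufficiently small $\eps>0$, either $\norm{n^\eps_t-P}_{L^1}=O(e^{-\lambda t})$, or
\begin{equation}\label{e:rate}
e^{-(1+\eta)\delta t/\chi}\le\norm{n^\eps_t-P}_{L^1}\le e^{-(1-\eta)\delta t/\chi}\qquad\text{for all large }t .
\end{equation}
If $N_\infty<N_*$, then \eqref{e:rate} holds.
\end{theorem}

\subsection*{Plan of this paper.}
Section~\ref{s:construct} contains the proof of Theorem~\ref{t:exist}, and Section~\ref{s:BE} that of \eqref{e:close}. The cone condition is established in Section~\ref{s:planck}. Section~\ref{s:layer} treats the absorption layer and proves Proposition~\ref{p:shape}. In Section~\ref{s:long} we treat large deficits and finish the proofs of Theorems~\ref{t:law}, \ref{t:time} and~\ref{t:rate}.

\section{Construction of Solutions and Uniform Bounds.}\label{s:construct}

Integrals without limits are over $(0,\infty)$. We fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and write $\zeta_r(x)=\zeta(x/r)$.

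In the next two subsections $\theta$ is a given continuous function with $1/\bar\theta\le\theta\le\bar\theta$, where $\bar\theta\ge K$, and constants may depend on $\bar\theta$. After the time change $d\tau=\theta\,dt$, the leading coefficient in \eqref{e:K} is $x^2$. By the interior $L^p$ estimates \cite[Ch.~IV]{LSU}, a bound on $n$ therefore gives local H\"older bounds on $n$ and $\partial_xn$ for $x,t>0$. These do not depend on $\eps\le1$ or on the modulus of continuity of $\theta$. For a fixed continuous $n_0$, standard local barriers give equicontinuity of $n$ up to $t=0$. We refer to these facts as the \emph{interior estimates}.

\subsection{Comparison and Pointwise Bounds.}

\begin{lemma}[Comparison]\label{l:comp}
Let $n$ solve \eqref{e:K}. Let $Z\ge0$ be a bounded continuous function that is a classical super-solution, for the same $\theta$, on $(t_0,t_1]\times(0,R)$ with $R\le\infty$. Suppose $n\le Z$ at $t=t_0$ and, if $R<\infty$, that $n<Z$ at $x=R$. Then $n\le Z$.
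\end{lemma}

\begin{proof}
By Kato's inequality, $d=(n-Z)_+$ satisfies
\[
\partial_td\le\theta\,\partial_x^2(x^2d)+\partial_x\bigl((x^2-4\theta x+n+Z)d\bigr)
\]
in distributions. It vanishes near $x=R$, or decays exponentially if $R=\infty$. Since $(x^2+n+Z)\zeta_r'\ge0$, we get
\[
\frac d{dt}\int_0^R\zeta_rd\,dx\le\theta\int(x^2\zeta_r''+4x\zeta_r')\,d\,dx=O(r).
\]
Let $r\to0$.
\end{proof}

\begin{lemma}\label{l:barrier}
We have $n\le Ce^{-x/C}$ and $\eps n\le Cx$. If $t\ge1$ and $\theta\le11/10$ on $[t-1,t]$, then $n_t\le Ce^{-3x/4}$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{e:nondiv}
\partial_xJ(Z)=\theta x^2\partial_x^2Z+(x^2+2Z)\partial_xZ+2(x-\theta)Z .
\end{equation}
Let $Z=Me^{-p(t)x}$, where $1/(2\bar\theta)\le p\le3/4$, $p\theta\le9/10$ and $0\le\dot p\le1$. If $M$ is large, then $Z\ge P_\theta$ and
\[
\partial_tZ-\partial_xJ(Z)\ge Z\bigl(px^2/10-3x+2pZ\bigr)\ge0 .
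\]
So $Z$ is a super-solution. Taking $p=1/(2\bar\theta)$ gives the first bound. Increasing $p$ linearly from this value to $3/4$ on $[t-1,t]$ gives the last.

Now take $Z=Bx$ on $(0,2M/B)$, with $B$ large. There $\partial_xJ(Z)\le3B^2x$. Since $P_\theta\le\theta x$, we also have $A(Z-P_\theta)\ge\eps B/(Cx)$. Thus $Z$ is a super-solution if $B$ is a large multiple of $1/\eps$. As $n\le M$ everywhere, Lemma~\ref{l:comp} gives $n\le Bx$.
\end{proof}

\subsection{Balance Laws.}

Testing \eqref{e:K} with $\zeta_r$ gives
\begin{equation}\label{e:N}
N_t-N_{t'}=\Bigl[\int(1-\zeta_r)n\,dx\Bigr]_{t'}^t+\int_{t'}^t\!\!\int\bigl(\zeta_rA(P_\theta-n)-\zeta_r'J\bigr)\,dx\,d\tau .
\end{equation}
For $r\le1$, an integration by parts shows that
\begin{equation}\label{e:zJ}
\int\zeta_r'J\,dx=\int\zeta_r'n^2\,dx+O\Bigl(\int_r^{2r}n\,dx\Bigr).
\end{equation}
Take $r=\eps$, or let $r\to0$ if $\eps=0$. Since $\int_\eps^\infty AP_\theta\,dx\le C\sqrt\eps$, we obtain
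\begin{equation}\label{e:Nup}
N_{t+h}-N_t\le C\sqrt\eps\qquad(0\le h\le1).
\end{equation}

For a smooth function $\Psi(x,n)$, with partial derivatives $\Psi_x$ and $\Psi_n$, we have
\begin{gather*}
\partial_t\Psi=\partial_x\bigl(\theta\,\partial_x[x^2\Psi]+Y\bigr)-J\,\partial_x[\Psi_n]+A(P_\theta-n)\Psi_n,\\
Y=(x^2-2\theta x+n)n\Psi_n-\theta(2x\Psi+x^2\Psi_x).
\end{gather*}
When tested with $\zeta_r-\zeta_R$, the divergence term is at most $C\int(|\Psi|+|Y|/x)\,dx$, taken over $[r,2r]\cup[R,2R]$. If $\eps>0$, Lemma~\ref{l:barrier} shows that this tends to $0$ as $r\to0$ and $R\to\infty$, for each $\Psi$ used below. If $\eps=0$, it tends to $0$ for $\Psi=xn$ and stays bounded for $\Psi=(1+x)^6n^2$. Write
\[
Q=\int n(n+x^2)\,dx,\qquad\cR=\int xA(P_\theta-n)\,dx .
\]
The two choices of $\Psi$ just mentioned, and Lemma~\ref{l:barrier}, give for $\eps\ge0$
\begin{gather}
\int_0^T\!\!\int(1+x)^6x^2(\partial_xn)^2\,dx\,dt<\infty,\label{e:H1}\\
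\dot E=-\int J\,dx+\cR=4\theta E-Q+\cR,\qquad|\cR|\le C\sqrt\eps .\label{e:E}
\end{gather}

Now let $\eps>0$. Then $n>0$ for $t>0$ by the strong maximum principle. For $\Psi=n(n+x^2)$ the terms $\pm2\int xn^2\,dx$ cancel, and
\begin{align}
\dot Q&=\int\bigl(10\theta x^2n-2x^3n-2\theta n^2-2\theta x^2(\partial_xn)^2+A(P_\theta-n)(x^2+2n)\bigr)dx\notag\\
&\le10\theta Q+C\eps .\label{e:Q}
\end{align}
Finally, as in~\cite{CL86,BILLP}, let
\[
\Phi=-n\ln\Bigl(1+\frac{x^2}n\Bigr)-x^2\ln\Bigl(1+\frac n{x^2}\Bigr).
\]
Then $|n\Phi_n|+|x\Phi_x|\le2|\Phi|$. Optimizing in $n$ gives, for every $a>0$,
\begin{equation}\label{e:Phi}
0\le-\Phi\le axn+x^2|\ln(1-e^{-ax})| .
\end{equation}
Define
\[
H=\int(xn+\Phi)\,dx+c(\theta-1-\ln\theta),\qquad D=\int\frac{J^2}{\theta n(n+x^2)}\,dx .
\]
We have $\partial_x[\Phi_n+x/\theta]=J/(\theta n(n+x^2))$. The function $\Phi_n+x/\theta$ increases with $n$ and vanishes at $n=P_\theta$. So, as long as \eqref{e:T} holds,
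\begin{equation}\label{e:ent}
\dot H=\frac d{dt}\int\Phi\,dx+\frac{\dot E}\theta\le-D
\end{equation}
in the time-integrated sense. Initially $c|\theta_0-1|=|E-E_*|$ is bounded, so $H$ is bounded above in terms of $K$. Using \eqref{e:Phi} with $a=1$, we conclude that
\begin{equation}\label{e:entbd}
c(\theta_t-1-\ln\theta_t)+\int_0^tD\,d\tau\le C_K,
\end{equation}
where $C_K$ depends only on $K$.

\subsection{Well-posedness (Theorem~\ref{t:exist}).}

\begin{proof}[Proof of existence, uniqueness and convergence]
In this proof constants may depend on $c$ and on the time interval $[0,T]$.

\emph{Existence.} Let $\eps>0$, and let $\theta\colon[0,T]\to[1/\bar\theta,\bar\theta]$ be Lipschitz. Solve \eqref{e:K} on $(1/j,j)$ with zero boundary values and truncated initial data, and let $j\to\infty$. The barrier $Me^{-px}$ and the interior estimates give a solution. It is unique by Lemma~\ref{l:comp}, so by compactness it depends continuously on $\theta$. This settles the case $c=\infty$.

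For $c<\infty$, send $\theta$ to the function $1+(E_*-E)/c$, truncated to $[1/\bar\theta,\bar\theta]$. By \eqref{e:E} the images have a common Lipschitz constant, so Schauder's theorem gives a fixed point. Until the truncation is reached, \eqref{e:T} and hence \eqref{e:entbd} hold. Thus it is never reached if $\bar\theta$ is large in terms of $c$ and $K$. These bounds do not depend on $\eps$. Every sequence $\eps\to0$ therefore has a subsequence along which $n^\eps$ converges in $C([0,T];L^1)$ to a solution with $\eps=0$. It remains to prove uniqueness for $c<\infty$. Let $(n,\theta)$ and $(\tilde n,\tilde\theta)$ be two solutions with the same data. Constants may now depend on them and on $\eps$.

\emph{Uniqueness for $\eps>0$.} Put $d=n-\tilde n$, $\varpi=(1+x)^6$ and $\norm d^2=\int\varpi d^2\,dx$. By \eqref{e:T}, $|\theta-\tilde\theta|\le C\norm d$. By Lemma~\ref{l:barrier}, $n+\tilde n\le Cxe^{-x/C}$. Hence
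\begin{multline*}
\partial_td=\partial_x\bigl[\theta(x^2\partial_xd-2xd)+(x^2+n+\tilde n)d+(\theta-\tilde\theta)(x^2\partial_x\tilde n-2x\tilde n)\bigr]\\
-Ad+O\bigl(\norm d\,Le^{-x/C}/x\bigr).
\end{multline*}
Multiply by $\varpi d$ and integrate. The drift $x^2d$ contributes $\int(x\varpi-\frac12x^2\varpi')d^2\,dx\le\norm d^2$. In each other cross term $\partial_xd$ comes with a factor $O(x)$, and is absorbed by the diffusion. Near $x=0$, the last term is absorbed by $\int Ad^2\,dx$, since $A\ge L/(Cx^2)$ there. Thus
\[
\frac d{dt}\norm d^2\le C\bigl(1+\norm{x\partial_x\tilde n}^2\bigr)\norm d^2,
\]
and $d=0$ by \eqref{e:H1} and Gronwall's inequality.

\emph{Uniqueness for $\eps=0$.} Write $n_t(x)=\theta^2u(\tau,y)$, with $y=x/\theta$ and $d\tau=\theta\,dt$. By \eqref{e:E},
\begin{gather*}
\partial_\tau u=\partial_y\bigl(y^2\partial_yu+(y^2-2y)u+u^2\bigr)+\sigma(y\partial_yu-2u),\\
\partial_\tau\theta=\sigma\theta,\qquad\sigma=c^{-1}\theta^3\bigl(Q(u)-4E(u)\bigr).
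\end{gather*}
Transform the second solution in the same way, and at equal values of $\tau$ put
\[
X=\int(1+y)^2|u-\tilde u|\,dy+|\theta-\tilde\theta| .
\]
Then $|\sigma-\tilde\sigma|\le CX$. Repeat the proof of Lemma~\ref{l:comp} for $|u-\tilde u|$, with the non-decreasing test function $(1+y)^2\zeta_r$. This gives
\[
\partial_\tau X\le C\Bigl(1+\int(1+y)^2|y\partial_y\tilde u|\,dy\Bigr)X .
\]
The coefficient is integrable by \eqref{e:H1}. So $X=0$, and the two time changes agree as well.
\end{proof}

The bound \eqref{e:entbd} gives no control of $\theta$ as $c\to0$. For small $c$ we control $\theta$ by the dissipation instead.

\begin{proof}[Proof of \eqref{e:unif}]
By Lemma~\ref{l:barrier} it suffices to bound $\theta$, and by the convergence just proved we may assume $\eps>0$. Suppose $1/\bar\theta\le\theta\le\bar\theta$ on $[0,t_1]$, and that $c$ and $\eps$ are small in terms of $\bar\theta$. In this proof $C$ does \emph{not} depend on $\bar\theta$, and we work on $[0,t_1]$. By \eqref{e:T}, $E_*/2\le E\le2E_*$.

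Let $S=-\int\Phi\,dx$. Since $n_0\le Kx$, the Cauchy--Schwarz inequality gives
\[
S_0\ge\int\frac{x^2n_0}{x^2+n_0}\,dx\ge\int\frac{xn_0}{x+K}\,dx\ge\frac{E_0^2}{\int x(x+K)n_0\,dx}\ge\frac1C .
\]
As $H=E_*-S-c\ln\theta$ is non-increasing and $c$ is small, $S_t\ge1/C$.

Put $v=\operatorname{arsinh}(\sqrt n/x)$ and $I=4\int x^4(\partial_xv)^2\,dx$. Expanding the square in $D$ gives
\[
D=\theta I-8E+Q/\theta .
\]
We have $-\Phi\le Cx^2v$. Since $v$ vanishes at infinity, also $v\le I^{1/2}x^{-3/2}$. Using this on $(0,R)$ and \eqref{e:Phi} on $(R,\infty)$, we find
\[
S\le CR^{3/2}I^{1/2}+aE+\int_R^\infty x^2|\ln(1-e^{-ax})|\,dx .
\]
Choosing first $a$ small and then $R$ large yields $I\ge1/C$. Hence $\theta\le C(D+1)$.

By \eqref{e:entbd}, the integral of $\theta$ over any interval of length at most $1$ is bounded by $C$. The same holds for $Q$, because \eqref{e:T} and \eqref{e:E} give
\begin{equation}\label{e:ode}
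c\,\dot\theta=Q-4E\theta-\cR .
\end{equation}
By \eqref{e:Q}, $Q_t\le C(Q_{t'}+1)$ whenever $0\le t-t'\le1$. Averaging over $t'$, or taking $t'=0$ if $t\le1$, gives $Q\le C$. Also $E\le R^{3/2}Q^{1/2}+Q/R$ for every $R$, so $Q\ge1/C$. Since $\cR$ is small, \eqref{e:ode} now shows that $1/C\le\theta\le C$ on $[0,t_1]$.

Fix $\bar\theta=2C$. By continuity the bound holds for all time, provided $\eps\le\eps_0$ and $c\le c_0$ for suitable $\eps_0,c_0>0$. For $c\ge c_0$ it follows from \eqref{e:entbd}.
\end{proof}

From now on $0<\eps\le\eps_0\le e^{-2}$, and $\bar\theta$ is the constant in \eqref{e:unif}. Since $\delta\ge\sqrt\eps$,
\begin{equation}\label{e:A}
A\le C\delta^2/x^2\qquad\text{for }x\ge\delta .
\end{equation}

\section{Approach to Bose--Einstein Equilibria.}\label{s:BE}

For the purpose of taking limits we also allow $c=0$ in the definitions of equilibria and of $H$.

\begin{lemma}\label{l:equil}
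Let $c\in[0,\infty]$. The equilibria form a curve, parametrized by $\nu$ and starting at $(P,1)$. Along it $N$ strictly decreases and $H$ strictly increases. If $c>0$, then $N$ takes every value in $[0,N_*]$. Each equilibrium satisfies $N_*-N\le\pi^2\theta^3\nu/3$ and $E\ge\theta N/C$.
\end{lemma}

\begin{proof}
For each $\nu<\infty$, and also for $\nu=\infty$ if $c>0$, equation \eqref{e:T} has a unique solution $\theta$. It is at most $1+E_*/c$. Let $M_i=\int x^{i-2}\hat n(\hat n+x^2)\,dx$. Differentiating \eqref{e:T} along the curve, and using $\Phi_n+x/\theta=-\nu$, we get
\[
\frac{d\theta}{d\nu}=\frac{\theta^2M_1}{M_2+c\theta^2},\qquad
\frac{dN}{d\nu}=-M_0+\frac{M_1^2}{M_2+c\theta^2},\qquad
\frac{dH}{d\nu}=-\nu\frac{dN}{d\nu}.
\]
The assertions follow from $M_1^2<M_0M_2$, from $M_0\le\pi^2\theta^3/3$, and from the bounds $x^2e^{-\nu-x/\theta}\le\hat n_{\nu,\theta}\le e^{-\nu}P_\theta$.
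\end{proof}

\begin{proposition}\label{p:BE}
Every late sequence has a subsequence along which $c_j\to c\in[0,\infty]$ and $(n_{t_j+t},\theta_{t_j+t})$ converges to an equilibrium for $c$ that does not depend on $t$. The convergence is locally uniform in $(t,x)\in\R\times(0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{e:unif} and the interior estimates, we may assume that $c_j$ converges and that the shifted functions $n$ and $\partial_xn$ converge locally uniformly. Then so do $N$, $E$ and $Q$. If $c>0$, the temperature converges locally uniformly by \eqref{e:T}. If $c=0$, then $E\to E_*$ and $\cR\to0$ uniformly, and solving the linear equation \eqref{e:ode} shows that $\theta-Q/(4E_*)\to0$ locally uniformly. The term $c_j(\theta-1-\ln\theta)$ is $O(\min\{c_j,1/c_j\})$, so $H$ converges in all cases.

Consider the limiting trajectory. By \eqref{e:Nup} its photon number is non-increasing. Since $\norm J_{L^1}^2\le\theta QD$, Fatou's lemma and \eqref{e:ent} give
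\[
\int_{t'}^t\norm J_{L^1}^2\,d\tau\le C(H_{t'}-H_t)\le C .
\]
So there are times tending to $\pm\infty$ along which the state converges to a state with $J=0$. Solving this ordinary differential equation shows that both limit states are equilibria. Their photon numbers satisfy $N_-\ge N_+$, so $H_-\le H_+$ by Lemma~\ref{l:equil}. But $H$ is non-increasing in time. Hence $H$ is constant and $J\equiv0$. Every state on the trajectory is then an equilibrium with the same value of $H$, and by Lemma~\ref{l:equil} there is only one.
\end{proof}

\begin{proof}[Proof of \eqref{e:close}]
Suppose \eqref{e:close} fails along a late sequence, and pass to the subsequence in Proposition~\ref{p:BE}. The limit has $c>0$ or $N>0$, since $E=E_*$ if $c=0$. By \eqref{e:T} and the last inequality in Lemma~\ref{l:equil}, the temperatures $\Theta(N_{t_j})$ are therefore bounded. Any limit point of $(\cB(N_{t_j}),\Theta(N_{t_j}))$ is an equilibrium for $c$ with photon number $N$. So it equals the limit of $(n_{t_j},\theta_{t_j})$, a contradiction.
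\end{proof}

\section{Dynamics Near the Planck Spectrum.}\label{s:planck}

\subsection{Energy Estimate.}

Write
\[
w=n-P=m\phi,\qquad s=\theta-1,\qquad\psi=\phi-sx .
\]
The weight $m$ is comparable to $(1+x)^2e^{-x}$, and satisfies $m\le1=m(0)$ and $|m'|\le C\min\{x,1\}m$. We have $x^2m'+(x^2-2x+2P)m=0$, $x^2P'-2xP=-x^2m$ and $\partial_\theta P_\theta=x\,m(x/\theta)$. Hence, for $|s|\le1/10$,
\begin{equation}\label{e:Jw}
J=x^2m\,\partial_x\psi+w^2+s(x^2\partial_xw-2xw),\qquad
P_\theta-n=-m\psi+O(s^2xe^{-3x/4}).
\end{equation}
Define
\[
\rho^2=\int m\phi^2\,dx+cs^2,\qquad
\cD=\int\bigl(x^2m(\partial_x\psi)^2+Am\psi^2\bigr)dx .
\]
We use the Hardy inequalities
\begin{equation}\label{e:hardy}
\int(1+x^2)m\,(\psi-\psi(1))^2\,dx+\sup_x\,xm\,(\psi-\psi(1))^2\le C\cD .
\end{equation}
The pointwise bound is the Cauchy--Schwarz inequality. The integral bound is Hardy's classical inequality on $(0,1)$. On $(1,\infty)$ it follows from Muckenhoupt's criterion~\cite{M72}, which here requires only that $\int_R^\infty x^4e^{-x}dx\int_1^Rx^{-4}e^x\,dx$ be bounded in $R$.

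Since $\phi=\psi(1)+sx+(\psi-\psi(1))$, and $1$ and $x$ are linearly independent, \eqref{e:hardy} gives $\psi(1)^2+s^2\le C(\rho^2+\cD)$. Therefore
\begin{equation}\label{e:coerc}
s^2+\int m\bigl((1+x^2)\phi^2+x^2(\partial_x\phi)^2\bigr)dx+\sup_x\,xm\phi^2\le C(\rho^2+\cD).
\end{equation}

Next we separate the slow mode. Regard $\rho$ as the Hilbert norm of the pair $(\phi,s)$. By \eqref{e:T} this pair is orthogonal to $(x,1)$. The moments of $m$ of orders $0$, $1$, $2$ are $\pi^2/3$, $3N_*$, $4E_*$. So the part of $(1,0)$ orthogonal to $(x,1)$ is $(1-bx,-b)$, and its squared norm is $\chi$. As $\int m\phi\,dx=-\chi\mu$, the projection of $(\phi,s)$ on the plane spanned by $(1,0)$ and $(x,1)$ is $-\mu(1-bx,-b)$. Let $q$ be the distance from $(\phi,s)$ to that plane. Then
\begin{equation}\label{e:q}
\rho^2=\chi\mu^2+q^2,\qquad\int m\bigl(\phi+\mu(1-bx)\bigr)^2dx\le q^2\le C\cD .
\end{equation}
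For the last inequality, compare $(\phi,s)$ with $(\psi(1)+sx,s)$ and use \eqref{e:hardy}. If $c=\infty$, then $s=b=0$, and \eqref{e:q} holds with $q$ the distance from $\phi$ to the constants. None of these estimates depends on $c$.

For a small $\eta_0>0$ we consider times $t_0\ge1$ such that
\begin{equation}\label{e:near}
\delta\le\eta_0,\qquad|s|\le\eta_0\ \text{ on }[t_0-1,t_0+1],\qquad\rho\le\eta_0\ \text{ on }[t_0,t_0+1].
\end{equation}

\begin{lemma}\label{l:energy}
If $\eta_0$ is small and \eqref{e:near} holds, then $\frac d{dt}\rho^2+\cD\le C\rho^3$ on $[t_0,t_0+1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:barrier}, $n\le Ce^{-3x/4}$ on this interval. So we may use the balance law for $\Psi=(n-P)^2/(2m)$. Adding $cs\dot s=-s\dot E$ and using \eqref{e:Jw}, we get
\begin{align*}
\frac12\frac d{dt}\rho^2&=\int\bigl(-J\,\partial_x\psi+A(P_\theta-n)\psi\bigr)dx\\
&=-\cD+\int\Bigl(\frac23mm'\phi^3+sw^2\Bigr)dx\\
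&\qquad-s\int(x^2\partial_xw-2xw)\,\partial_x\psi\,dx+O(s^2\cD^{1/2}).
\end{align*}
By \eqref{e:coerc} and the bound $|m'|\le C(xm)^{1/2}$, the first integral on the right is at most $C(\rho+\cD^{1/2})\rho^2$. The last two terms are at most $C|s|(\rho+\cD^{1/2})\cD^{1/2}$. Using \eqref{e:coerc} once more for $s$, the sum of these errors is at most $C(\rho+|s|)\cD+C\rho^3$.
\end{proof}

\subsection{A Cone Condition.}

Let $g=(|\mu|+\delta)\mu^2$. This is the squared $L^2$ norm of a layer of height $|\mu|$ and width $|\mu|+\delta$. We show that $q^2$ relaxes to at most this size.

\begin{lemma}\label{l:cone}
There are $\eta_0,\vartheta\in(0,1)$ and $C_1$ such that \eqref{e:near} implies
\begin{gather}
|\mu_t-\mu_{t_0}|\le C(\rho_{t_0}+\delta)^{1/4}\rho_{t_0}\qquad(t_0\le t\le t_0+1),\label{e:slow}\\
\int_{t_0}^{t_0+1}\cD\,dt\le C(q^2+g)_{t_0},\label{e:intD}\\
(q^2-C'g)_{t_0+1}\le\vartheta\,(q^2-C'g)_{t_0}\qquad\text{for }C'=C_1\text{ and }C'=2C_1 .\label{e:cone}
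\end{gather}
\end{lemma}

\begin{proof}
We use the subscripts $0$ and $1$ for values at $t_0$ and $t_0+1$. Let $t_0\le t'\le t\le t_0+1$ and $X=\int_{t'}^t\cD\,d\tau$. By Lemma~\ref{l:energy}, $\rho\le2\rho_0$ and $X\le C\rho_0^2$.

We estimate the terms of \eqref{e:N} for $\rho_0+\delta\le r\le1/2$. By \eqref{e:q},
\[
\int_0^{2r}\phi^2\,dx\le C(r\rho_0^2+q^2),\qquad\int_0^{2r}|w|\,dx\le C(r\rho_0+r^{1/2}q).
\]
For $x\le1$, \eqref{e:Jw} gives $|J|\le C(x^2|\partial_x\psi|+\phi^2+s^2x^2)$. By \eqref{e:A}, $\int_r^\infty A\,dx\le Cr$. Hence
\[
\int\bigl(\zeta_r'|J|+\zeta_rA|P_\theta-n|\bigr)dx\le C\Bigl(r^{1/2}\cD^{1/2}+\rho_0^2+\frac{q^2}r+r|s|\Bigr).
\]
With \eqref{e:coerc} and \eqref{e:q}, this yields
\begin{equation}\label{e:dmu}
|\mu_t-\mu_{t'}|\le C\Bigl(r\rho_0+r^{1/2}\bigl(X^{1/2}+q_t+q_{t'}\bigr)+\frac Xr\Bigr).
\end{equation}
The choice $r=(\rho_0+\delta)^{1/2}$ proves \eqref{e:slow}.

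By Lemma~\ref{l:energy} and \eqref{e:q},
\[
q_t^2+X\le q_{t'}^2+C\rho_0^3+C\rho_0|\mu_t-\mu_{t'}| .
\]
Now use \eqref{e:dmu} with $r=M(\rho_0+\delta)$, where $M$ is fixed so large that the resulting term $C\rho_0X/r$ is at most $X/4$. By Young's inequality, for every $a\in(0,1/4)$,
\begin{equation}\label{e:step}
(1-a)q_t^2+\tfrac12X\le(1+a)q_{t'}^2+C_a(\rho_0+\delta)\rho_0^2 .
\end{equation}
Since $(\rho_0+\delta)\rho_0^2\le C(g_0+\eta_0q_0^2)$, this proves \eqref{e:intD}.

Take $t=t_0+1$ in \eqref{e:step}, integrate over $t'$, and use $q^2\le C\cD$. This gives
\[
q_1^2\le C\int_{t_0}^{t_0+1}\cD\,d\tau+C(\rho_0+\delta)\rho_0^2 .
\]
Insert this in \eqref{e:step} for the whole interval. Choosing first $a$ and then $\eta_0$ small, we obtain $q_1^2\le\vartheta_1q_0^2+Cg_0$ with $\vartheta_1<1$. By \eqref{e:slow}, $|g_1-g_0|\le C\eta_0^{1/4}(g_0+q_0^2)$. Therefore
\[
q_1^2-C'g_1\le\bigl(\vartheta_1+CC'\eta_0^{1/4}\bigr)q_0^2-\bigl(C'-C-CC'\eta_0^{1/4}\bigr)g_0 .
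\]
We get \eqref{e:cone} with $\vartheta=(1+\vartheta_1)/2$ by choosing $C_1$ large and then decreasing $\eta_0$.
\end{proof}

\begin{proposition}\label{p:slow}
There are $\eta_1,\eps_1,T,\lambda_1>0$ such that if $\eps\le\eps_1$, $t\ge T$ and $|\mu_t|\le\eta_1$, then \eqref{e:near} holds with $t_0=t$, and
\begin{equation}\label{e:manifold}
q_t^2\le C(|\mu_t|+\delta)\mu_t^2+Ce^{-4\lambda_1t}.
\end{equation}
\end{proposition}

\begin{proof}
Along a late sequence with $\mu_j\to0$, the limit in Proposition~\ref{p:BE} is $(P,1)$. So $s\to0$ locally uniformly in shifted time. The same holds for $\rho$, by the last bound of Lemma~\ref{l:barrier}, dominated convergence, and the identity $cs^2=|s||E-E_*|$. Hence there is $\eta_1$ such that \eqref{e:near} holds whenever $|\mu_{t_0}|\le2\eta_1$, $t_0$ is large and $\eps$ is small.

Fix an integer $i\ge1$ with $\vartheta^i\le C_1(\eta_1/2)^3$. Choose $T$ and $\eps_1$ so that the previous statement applies for $t_0\ge T-i$, and so that $\mu$ varies by less than $\eta_1/2$ on each interval of length $i$ in $[T-i,\infty)$. This is possible by Proposition~\ref{p:BE}.

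Let $t_0$ be the first of the times $t,t-1,t-2,\dots$ at which $t_0<T+1$ or $|\mu_{t_0}|\ge\eta_1/2$. At all the times visited $|\mu|\le\eta_1$, so \eqref{e:cone} gives
\[
(q^2-2C_1g)_t\le\vartheta^{t-t_0}(q^2-2C_1g)_{t_0}.
\]
If $t_0<T+1$, the right side is at most $\vartheta^{t-T-1}$. Otherwise $|\mu_{t_0}|\ge\eta_1/2$, and $|\mu|\le2\eta_1$ on $[t_0-i,t_0]$. Applying \eqref{e:cone} on that interval with $C'=C_1$ gives
\[
q_{t_0}^2\le C_1g_{t_0}+\vartheta^i\le2C_1g_{t_0},
\]
so the right side is not positive. This proves \eqref{e:manifold} with $e^{-4\lambda_1}=\vartheta$.
\end{proof}

We will also need a bound on the emission outside the layer. If \eqref{e:near} holds and $\delta\le r\le1/2$, then \eqref{e:A}, \eqref{e:q} and the bound $|P_\theta-P|\le C|s|xe^{-x/2}$ give
\begin{equation}\label{e:tail}
\int_r^\infty A|P_\theta-n|\,dx\le C\delta^2\Bigl(\frac{|\mu|}r+\frac q{r^{3/2}}+|s||\ln r|\Bigr).
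\end{equation}

\section{The Absorption Layer.}\label{s:layer}

At energies of order $|\mu|+\delta$, the function $V=(P-n)/\mu$ will satisfy in the limit
\begin{equation}\label{e:V}
\partial_tV=\partial_\xi\bigl(\xi^2\partial_\xi V-\alpha V^2\bigr)-\frac{\gamma^2}{\xi^2}V,\qquad\gamma=1-|\alpha| .
\end{equation}

\subsection{Steady Profiles and a Liouville Theorem.}

Let $\Gamma(\alpha)=\gamma^2F(\alpha/\gamma)/\alpha$. By \eqref{e:Fas} it extends continuously to $[-1,1]$, with $\Gamma(-1)=\Gamma(0)=1$ and $\Gamma(1)=0$. It is positive on $[-1,1)$.

\begin{lemma}\label{l:U}
The function $U=U_\alpha$ is a steady solution of \eqref{e:V}, and its flux $\cJ=\xi^2U'-\alpha U^2$ tends to $\Gamma(\alpha)$ as $\xi\to\infty$. Moreover $0\le U\le1$, the functions $1-U$ and $\xi U'$ lie in $L^2$, and
\begin{equation}\label{e:slope}
\alpha U\le\xi,\qquad\alpha U'\ge-\frac{\gamma^2}{2\xi^2}.
\end{equation}
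\end{lemma}

\begin{proof}
The cases $\alpha=0,\pm1$ are explicit. Otherwise, \eqref{e:F} and \eqref{e:U} give $W'=-F(W)-W^2$. Differentiating \eqref{e:F} gives $F'(W)\,W'=-W$. Hence $\cJ=\gamma^2F(W)/\alpha$ and $\xi^2\cJ'=\gamma^2U$, which proves the first sentence.

The function $W$ tends to $0$ monotonically and exponentially, and it is smooth at $z=0$. This gives $0\le U\le1$ and the $L^2$ bounds. If $W>0$, then $W'\le-W^2$, so $W\le1/z$. This is the first inequality in \eqref{e:slope}. The second follows from $\alpha U'=\gamma^2(e^{2F(W)}-1)/(2\xi^2)$.
\end{proof}

\begin{lemma}[Liouville theorem]\label{l:liouville}
Let $V$ be a classical solution of \eqref{e:V} on $\R\times(0,\infty)$. Suppose that $\alpha V\le\xi$, that $\sup_t\norm{V_t-1}_{L^2}<\infty$, and that $\xi\partial_\xi V\in L^2_{\rm loc}(\R;L^2)$. Then $V=U_\alpha$.
\end{lemma}

\begin{proof}
The difference $v=V-U$ satisfies
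\[
\frac12\partial_tv^2+\xi^2(\partial_\xi v)^2+\Bigl(\alpha U'+\frac{\gamma^2}{\xi^2}\Bigr)v^2
=\partial_\xi\Bigl(\xi^2v\,\partial_\xi v-\frac\alpha3(U+2V)v^2\Bigr).
\]
The third term is nonnegative by \eqref{e:slope}. Test with $\zeta_r-\zeta_R$ on a time interval $[t',t]$, and let $r\to0$ and $R\to\infty$.

The contribution of $\xi^2v\,\partial_\xi v$ tends to $0$, because $v\,\xi\partial_\xi v$ is integrable. On $[r,2r]$ we have $\zeta_r'\ge0$ and $\alpha(U+2V)\le3\xi$. So there the other term contributes at most $C\int_{t'}^t\int_r^{2r}v^2$, which tends to $0$. On $[R,2R]$ it contributes $O(1/R)$, since $\xi v^2\le\norm{\xi\partial_\xi v}_{L^2}^2$. With Hardy's inequality $\norm v_{L^2}\le2\norm{\xi\partial_\xi v}_{L^2}$, we obtain
\[
\norm{v_t}_{L^2}^2+\frac12\int_{t'}^t\norm{v_\tau}_{L^2}^2\,d\tau\le\norm{v_{t'}}_{L^2}^2 .
\]
Thus $\norm v_{L^2}$ is non-increasing, and $(t-t')\norm{v_t}_{L^2}^2$ stays bounded as $t'\to-\infty$. Hence $v=0$.
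\end{proof}

\subsection{Convergence to the Profiles (Proposition~\ref{p:shape}).}

\begin{proposition}\label{p:layer}
Consider a late sequence with $\mu_j\to0$, $|\mu_j|\ge e^{-\lambda_1t_j}$ and $\alpha_j=\mu_j/\ell_j\to\alpha$. Then
\[
V^j_t(\xi):=-\frac{w_{t_j+t}(\ell_j\xi)}{\mu_j}\to U_\alpha(\xi),\qquad
\frac{N_{t_j+t}-N_{t_j}}{\ell_j\mu_j}\to t\,\Gamma(\alpha),
\]
locally uniformly in $t\in\R$ and $\xi>0$.
\end{proposition}

\begin{proof}
\emph{Bounds.} Fix $S$ and work on $[t_j-S,t_j+S]$. There $\mu\to0$ and $s\to0$ uniformly, by Proposition~\ref{p:BE}. So Proposition~\ref{p:slow} applies, and the last term of \eqref{e:manifold} is $o(|\mu_j|^3)$. By \eqref{e:slow}, the oscillation of $\mu$ on this interval is $o(\sup|\mu|)$. Hence $\mu/\mu_j\to1$ uniformly. From \eqref{e:manifold}, \eqref{e:intD} and \eqref{e:coerc} we get, for large $j$ and with $C$ independent of $S$,
\begin{equation}\label{e:scaled}
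q_t^2+\int_t^{t+1}\cD\,d\tau\le C\ell_j\mu_j^2,\qquad\int_t^{t+1}s^2\,d\tau\le C\mu_j^2 .
\end{equation}
Now use \eqref{e:q} and the identity $\partial_xw=m\,\partial_x\psi+sm+m'\phi$. For each $R$, locally uniformly in $t$, we find
\begin{equation}\label{e:Vbd}
\int_0^R(V^j_t-1)^2\,d\xi+\int_t^{t+1}\!\!\int_0^R\xi^2(\partial_\xi V^j)^2\,d\xi\,d\tau\le C+o(1),
\end{equation}
where $C$ does not depend on $R$ or $t$. Since $n\ge0$ and $P\le x$, we also have $\alpha_jV^j\le\xi$.

\emph{The limit.} With $x=\ell_j\xi$, we have
\begin{gather}
-\frac J{\ell_j\mu_j}=\theta\xi^2\partial_\xi V^j+a_jV^j-\alpha_j(V^j)^2+\frac{\ell_js}{\mu_j}\,\xi^2m,\label{e:Jscaled}\\
\partial_tV^j=\partial_\xi\bigl(\theta\xi^2\partial_\xi V^j+a_jV^j-\alpha_j(V^j)^2\bigr)-AV^j+f_j,\notag
\end{gather}
where $a_j=(x^2+2P-2\theta x)/\ell_j$. On compact sets $a_j\to0$ and $\theta\to1$ uniformly. There also $|f_j|=O(\ell_j|s/\mu_j|)$, so $f_j\to0$ in $L^2_{\rm loc}$ by \eqref{e:scaled}. Finally $A\to\gamma^2/\xi^2$ locally uniformly. This follows from \eqref{e:A} if $\gamma=0$. If $\gamma>0$, it follows from \eqref{e:Lambda}, because then $\eps_jL(\ell_j\xi)/\delta_j^2\to1$.

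By \eqref{e:Vbd} and interpolation, $V^j$ is bounded in $L^6_{\rm loc}$. Regard $a_j-\alpha_jV^j$ as a given drift. In one space dimension, a drift in $L^6$ and a source in $L^2$ are subcritical. So the local boundedness and H\"older estimates of \cite[Ch.~III, Theorems~8.1 and~10.1]{LSU} apply uniformly in $j$. Every subsequence of $V^j$ thus has a further subsequence that converges locally uniformly. The limit is a locally bounded weak solution of \eqref{e:V}, hence a classical one. By \eqref{e:Vbd} and Lemma~\ref{l:liouville}, it is $U=U_\alpha$.

\emph{The photon number.} Divide \eqref{e:N}, with $r=\ell_j$, by $\ell_j\mu_j$. The first term becomes $-\int(1-\zeta)(V^j_t-V^j_0)\,d\xi$. It tends to $0$ by \eqref{e:Vbd} and the convergence of $V^j$. By \eqref{e:Jscaled} and an integration by parts, the flux term tends to $t\int\zeta'\cJ\,d\xi$. The part of the emission term with $\xi\le R$ tends to
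\[
t\int_0^R\zeta\,\frac{\gamma^2U}{\xi^2}\,d\xi=t\int_0^R\zeta\cJ'\,d\xi .
\]
By \eqref{e:tail} and \eqref{e:scaled}, the rest is at most $C|t|/R+o(1)$. Letting $R\to\infty$, the total is $t\int(\zeta\cJ)'\,d\xi=t\,\Gamma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shape}]
We will choose $\lambda<\lambda_1$. Then the second limit is contained in Proposition~\ref{p:layer}. The first follows from \eqref{e:q} and \eqref{e:scaled}.
\end{proof}

\section{Long Time Behavior.}\label{s:long}

\subsection{Large Photon Deficits.}

Since $\Gamma(1)=0$, Proposition~\ref{p:layer} does not give the rate when $\mu\gg\delta$. In this regime we show that $n\ll P_\theta$ in the whole range $\delta\ll x\ll\mu$, so that almost none of the photons emitted there are reabsorbed.

\begin{proposition}\label{p:deficit}
Along a late sequence with $\mu_j/\delta_j\to+\infty$ and $\mu_j\ge e^{-\lambda_1t_j/4}$, we have, uniformly for $0\le h\le1$,
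\[
N_{t_j+h}-N_{t_j}=(h+o(1))\,\theta_{t_j}k(\theta_{t_j})\,G_{\eps_j}(\mu_j)+O(e^{-t_j/(2\bar\theta)}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: boundary values.} Call a late sequence \emph{deficient} if $\mu_j/\delta_j\to+\infty$ and $\mu_j\ge e^{-\lambda_1t_j}$. Fix a small $\eta>0$ and put $r_t=\eta\mu_t/C_2$, where $C_2$ is a large constant. We claim that along every deficient sequence, for large $j$,
\begin{equation}\label{e:bdry}
\Bigl|\frac1{\mu_{t_j\pm1}}-\frac1{\mu_j}\Bigr|\le\frac14,\qquad
n<\eta x\quad\text{on }[t_j,t_j+1]\times[r_{t_j},2r_{t_j}].
\end{equation}
We may assume that $\mu_j$ converges. If the limit is $0$, Proposition~\ref{p:layer} applies with $\alpha=1$. It gives $\mu_{t_j\pm1}-\mu_j=o(\mu_j^2)$ and $n(\ell_j\xi)/\ell_j\to\xi^2/(1+\xi)$, and \eqref{e:bdry} follows. If the limit is $\bar\mu>0$, we use Proposition~\ref{p:BE} instead. By Lemma~\ref{l:equil}, the limiting equilibrium satisfies $\hat n_{\nu,\theta}\le x^2/\nu\le Cx^2/\bar\mu$. This proves the claim.

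Let $S_j$ be the integer part of $\min\{t_j/2,\delta_j^{-1/2}\}$. For the given sequence, $1/\mu_j+S_j$ is $o(1/\delta_j)$ and is eventually at most $e^{\lambda_1t_j/2}$. So any times $t_j-i$ with $0\le i\le S_j$ and
\begin{equation}\label{e:back}
0<1/\mu_{t_j-i}\le1/\mu_j+i
\end{equation}
form a deficient sequence; here the integer $i$ may depend on $j$. For large $j$, \eqref{e:back} holds for all $i\le S_j$. Otherwise, applying \eqref{e:bdry} one step before the first failure would give a contradiction. Consequently, for large $j$, \eqref{e:bdry} holds with $t_j$ replaced by any of the times $t_j-i$, $0\le i\le S_j$. Since $\mu<2$, at each such time $t$ we also have $r_{t+1}\le2r_t$.

\emph{Step 2: a barrier.} We drop the index from $\eps_j$ and $\delta_j$. Let
\[
Z=\eta x+y_t,\qquad y_t=C_3\bigl(\delta+e^{-(t-t_j+S_j)/(2\bar\theta)}\bigr).
\]
For $x\le\eta$, with $\eta$ small, \eqref{e:nondiv} gives
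\[
\partial_xJ(Z)\le(3x+2\eta-2\theta)Z\le-y/\bar\theta .
\]
The source $A(P_\theta-Z)$ is negative for $x<y/\bar\theta$. For $x\ge y/\bar\theta$ it is at most $C\delta^2/y$, by \eqref{e:A}. This is at most $y/(2\bar\theta)$ if $C_3$ is large. Since $\dot y\ge-y/(2\bar\theta)$, the function $Z$ is a super-solution for $x\le\eta$. For large $C_3$ it also lies above $n$ at time $t_j-S_j$.

Suppose that $n_t\le Z_t$ on $(0,r_t)$ at one of the times $t=t_j-i$. By \eqref{e:bdry} and Lemma~\ref{l:comp}, $n\le Z$ on $[t,t+1]\times(0,2r_t)$. So the same hypothesis holds at time $t+1$. By induction, with $r=r_{t_j}$,
\begin{equation}\label{e:empty}
n\le\eta x+\bar y\quad\text{on }[t_j,t_j+1]\times(0,r),\qquad\bar y=C\bigl(\delta+e^{-t_j/(4\bar\theta)}\bigr).
\end{equation}

\emph{Step 3: the photon number.} Apply \eqref{e:N} with the cutoff $\zeta_\delta$, noting that $r/\delta\to\infty$. By \eqref{e:zJ} and \eqref{e:empty}, the first term and the flux term are $O(\bar y^2)$. The emission from $x\ge r$ is $O_\eta(\delta^2)$. To see this we may assume that $\mu_j$ converges. If the limit is $0$, use \eqref{e:tail} and \eqref{e:scaled}; otherwise use \eqref{e:A} and \eqref{e:unif}. In the remaining range $P_\theta=\theta x+O(x^2)$, so \eqref{e:A} and \eqref{e:empty} give
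\[
\int_0^r\zeta_\delta A(P_\theta-n)\,dx=(1+O(\eta))\,\theta\int_\delta^rxA\,dx+O(\bar y^2).
\]
By Proposition~\ref{p:BE}, $\theta=\theta_{t_j}+o(1)$ on $[t_j,t_j+1]$. By \eqref{e:Lambda},
\[
\int_\delta^rxA\,dx=(1+o(1))\,k(\theta_{t_j})\,\eps\,\ln\frac r\delta\,\Bigl(|\ln\delta|-\frac12\ln\frac r\delta\Bigr)^\beta .
\]
Now $\ln(r/\delta)=F(\mu_j/\delta)+O_\eta(1)\to\infty$ by \eqref{e:Fas}, and $|\ln\delta|/|\ln\eps|\to1/2$. So the right side equals $(1+o(1))k(\theta_{t_j})G_\eps(\mu_j)$, and $\delta^2=o(G_\eps(\mu_j))$. As $\eta$ is arbitrary and $\bar y$ does not depend on it, the proposition follows.
\end{proof}

\subsection{The Thermalization Law (Theorem~\ref{t:law}).}

\begin{proof}[Proof of Theorem~\ref{t:law}]
We proved \eqref{e:close} in Section~\ref{s:BE}. Fix a positive $\lambda<\min\{\lambda_1/4,1/(2\bar\theta)\}$, and suppose that for some $\eta$ the inequality \eqref{e:law} fails along a late sequence. After passing to a subsequence, one of the following holds.

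\emph{Case 1: $|\mu_j|\le e^{-\lambda_1t_j/4}$.} By \eqref{e:manifold} and \eqref{e:slow}, $N_{t_j+h}-N_{t_j}=o(e^{-\lambda t_j})$. By \eqref{e:Fas}, $|G_{\eps_j}(\mu_j)|\le C|\mu_j|=o(e^{-\lambda t_j})$.

\emph{Case 2: $|\mu_j|>e^{-\lambda_1t_j/4}$ and $\mu_j/\delta_j$ is bounded above.} Equilibria have $N\le N_*$, so $\mu_j\to0$ and $\theta_{t_j}\to1$ by Proposition~\ref{p:BE}. We may assume $\alpha_j\to\alpha<1$. The last factor in \eqref{e:G} tends to $1$, and
\[
\delta_j^2F(\mu_j/\delta_j)=\ell_j\mu_j\,\Gamma(\alpha_j).
\]
Since $\Gamma(\alpha)>0$, Proposition~\ref{p:layer} gives $N_{t_j+h}-N_{t_j}=(h+o(1))G_{\eps_j}(\mu_j)$.

\emph{Case 3: $|\mu_j|>e^{-\lambda_1t_j/4}$ and $\mu_j/\delta_j\to+\infty$.} Proposition~\ref{p:deficit} applies.

In each case \eqref{e:law} holds for large $j$, uniformly in $h$. This is a contradiction.
\end{proof}

\subsection{Thermalization Time and Rate (Theorems~\ref{t:time} and~\ref{t:rate}).}

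Here the data are fixed, and constants may depend on them.

\begin{proof}[Proof of Theorem~\ref{t:time}]
By \eqref{e:Nup}, the photon number of $n^0$ is non-increasing. Letting $\eps\to0$ in \eqref{e:close} shows that $n^0_t\to\cB(N_\infty)$ in $L^1$. In particular $N_\infty\le N_*$.

Fix a small $\eta>0$. Choose $T$ so large that Theorem~\ref{t:law} applies, that $e^{-\lambda T}\le\eta$, and that $\norm{n^0_t-\cB(N_\infty)}_{L^1}\le\eta$ for $t\ge T$. On $[0,T]$ the claim follows from Theorem~\ref{t:exist}, which also gives $|N_T-N_\infty|\le2\eta$ for small $\eps$.

By \eqref{e:Fas}, $G_\eps/\omega_\eps\to1$ uniformly on $[\eta,2]$. So while $\mu_t\ge\eta$, Theorem~\ref{t:law} gives
\[
\Upsilon(N_{t+h})-\Upsilon(N_t)=(h+O(\eta))\,\omega_\eps+O(e^{-\lambda t}).
\]
Summing over unit steps, $\Upsilon(N_t)=(1+O(\eta))\omega_\eps t+O(\eta)$ until $\mu$ falls below $\eta$.

After that, $|\mu|$ remains $O(\eta)$. Indeed, $\mu\ge-\eta$ by \eqref{e:close}. By \eqref{e:law}, a unit step starting from $\mu_t\ge0$ increases $\mu$ by at most $e^{-\lambda t}$, and no step changes it by more than $O(\eta)$. Hence $N_t=\bar N(\omega_\eps t)+O(\eta)$ for all $t\ge T$. The claim now follows from \eqref{e:close} and the uniform continuity of $\cB$.
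\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Apply Theorem~\ref{t:law} with a tolerance $\eta'$ much smaller than $\eta$ and $\lambda$. For $t=T+i$, $i=0,1,\dots$, we may write \eqref{e:law} as
\[
\mu_{t+1}=(1-\kappa_i)\mu_t+O(e^{-\lambda t}),\qquad
\kappa_i=(1+O(\eta'))\,\frac{\theta_tk(\theta_t)}\chi\,\frac{G_\eps(\mu_t)}{\mu_t}.
\]
On $[-\eta',2]$ the function $G_\eps(\mu)/\mu$ is continuous and positive, with value $\delta$ at $0$. By \eqref{e:Fas} it is at most $C(\delta+\eta')$. So $\kappa_i\le\lambda/4$, and for fixed $\eps$ the $\kappa_i$ are bounded away from $0$. Hence $\mu_t\to0$. By \eqref{e:close}, it follows that $\kappa_i=(1+O(\eta'))\delta/\chi$ for large $i$.

Let $\Pi_i=\prod_{l<i}(1-\kappa_l)$, so that $\Pi_i\ge e^{-\lambda i/2}$. The increments of $\mu_{T+i}/\Pi_i$ are summable. Its limit $\mu^\sharp$ satisfies
\begin{equation}\label{e:sharp}
\mu_{T+i}=\mu^\sharp\,\Pi_i+O(e^{-\lambda(T+i)}),
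\end{equation}
with a constant independent of $T$ and $\eps$. Intermediate times are controlled by \eqref{e:law}. For large $t$, Proposition~\ref{p:slow} gives
\[
\chi|\mu_t|\le\norm{n_t-P}_{L^1}\le C\rho_t\le C|\mu_t|+Ce^{-\lambda t}.
\]
So the first alternative holds if $\mu^\sharp=0$, and \eqref{e:rate} holds otherwise.

Finally, suppose $N_\infty<N_*$. Taking first $T$ large and then $\eps$ small, Theorem~\ref{t:exist} gives $\mu_T\ge(N_*-N_\infty)/(2\chi)$. Then \eqref{e:sharp} with $i=0$ shows that $\mu^\sharp>0$.
\end{proof}

\end{document}
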